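\documentclass[english,a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{babel}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}{Definition}

\begin{document}
\title{Finite Orbits on the Boundary of the Mandelbrot Set\\ for Pairs of Linear Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle\vspace{-8ex}

\begin{abstract}
The Mandelbrot set for pairs of linear maps consists of the zeros of power series with coefficients $-1,0,1$ in the unit disk. Calegari, Koch and Walker conjectured that algebraic numbers are dense in its boundary. We prove this conjecture, for every finite set of integer coefficients. The result applies to Thurston's set of Galois conjugates and to the set of Odlyzko and Poonen.

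To each parameter there belongs an expanding multivalued map, and the vanishing power series are the paths in the orbit of one point. Away from the real axis, the parameters with a finite orbit turn out to be dense in the boundary. They play the part of Misiurewicz points: the set is asymptotically self-similar there, and the attractor of the two linear maps is postcritically finite.

The proof starts from points where a disk touches the set. Such a point is either a corner and has a finite orbit, or it is near a point whose orbit is a single path. This path can be closed to a cycle without leaving the boundary.
\end{abstract}

\section{Introduction}
The subject of this paper is the boundary of the zero set of power series with restricted coefficients, and its connection with finite orbits of multivalued maps. Let $D$ be a finite set of at least two integers, called digits, and let $\DD$ be the open unit disk. We consider
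\begin{equation}\label{BM}
\cB=\Big\{ 1+\sum_{n=1}^\infty a_nz^n\ \Big|\ a_n\in D\Big\}\quad\mbox{ and }\quad
M=\{\lambda\in\DD\ |\ f(\lambda)=0\mbox{ for some }f\in\cB\}\, .
\end{equation}
The set $M$ is closed in $\DD ,$ and its boundary $\partial M$ is taken in $\DD .$

For $D=\{-1,0,1\}$ we get the Mandelbrot set for pairs of linear maps, introduced by Barnsley and Harrington \cite{BH} in 1985. A number $\lambda$ belongs to $M$ if and only if the attractor $\Lambda_\lambda$ of the maps $\lambda x$ and $\lambda x+1$ is connected. For $D=\{-1,1\},$ Tiozzo \cite{Ti} identified $M$ with the part in $\DD$ of Thurston's set, the closure of the Galois conjugates of growth rates of superattracting real quadratic maps. The case $D=\{0,1\}$ was studied by Odlyzko and Poonen \cite{OP}. Larger digit sets describe connectedness of fractals with several collinear pieces \cite{EJS,Es}.

Most work concerns $D=\{-1,0,1\}.$ Bousch \cite{Bo} proved that $M$ is connected and locally connected. Bandt \cite{B02} verified that $M$ has a hole, and conjectured that interior points are dense away from the real axis. Solomyak and Xu \cite{SX} confirmed this near the imaginary axis. Solomyak \cite{So} showed that $M$ is asymptotically self-similar at certain zeros of series with eventually periodic coefficients. Calegari, Koch and Walker \cite{CKW} proved Bandt's conjecture, and found an algebraic boundary point at which infinitely many holes accumulate. Silvestri and P\'erez \cite{SP} gave a criterion for a parameter to be an accessible boundary point. These results on algebraic boundary points require conditions which are checked for each parameter separately. In \cite[Section 9]{CKW} it was conjectured that {\it the algebraic points of $\partial M$ are dense in $\partial M.$} As far as we know, this has remained open.

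Of course algebraic numbers are dense in $M.$ The difficulty is to stay on the boundary. When we replace the tail of a series by a periodic one, its zero may move into the interior of $M,$ which is covered by the zeros of many other series. We prove the conjecture in a stronger form.

\begin{Definition}[Landmark points]\label{land}\hfill\\
Let $\cB(\lambda)=\{f\in\cB\,|\,f(\lambda)=0\}.$ We call $\lambda\in M$ a landmark point if $\cB(\lambda)$ is finite, and each $f\in\cB(\lambda)$ has a simple zero at $\lambda$ and eventually periodic coefficients, with only the digits $\min D$ and $\max D$ in the period.
\end{Definition}

\begin{Theorem}[Finite orbits are dense in the boundary]\label{main}\hfill\\
For every digit set $D,$ each neighborhood of a non-real point of $\partial M$ contains a landmark point which belongs to $\partial M.$ The algebraic numbers in $\partial M$ are dense in $\partial M.$
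\end{Theorem}

The language of finite orbits comes from Bandt's paper \cite{B18} on Bernoulli convolutions. There an overlapping construction is read backwards, as a multivalued map. Points whose orbit never branches have a unique address and persist when the parameter changes. Their addresses can be approximated by periodic ones, and finite orbits single out algebraic parameters. A similar scheme appears here for complex parameters, which are not treated in \cite{B18}. Instead of an overlap interval which the orbit must avoid, we use the convex hull of an attractor.

Some other ingredients are known. Sign conditions for the coefficients of series with extremal zeros were used by Beaucoup, Borwein, Boyd and Pinner \cite{BBBP}. Convex hulls of attractors were described by Strichartz and Wang \cite{SW}, and Hare and Sidorov \cite{HS} used their extreme points to find unique addresses. The comparison of $M$ with an attractor near a simple zero goes back to \cite{B02,So,CKW}. The main new step is Theorem \ref{single}. It shows that different series cannot share all outermost points of a part of $M,$ unless this part contains a corner.

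A second conjecture in \cite{CKW} says that every non-real boundary point is a limit of small holes. We do not prove this.\smallskip

Section 2 introduces the multivalued map. In Section 3 we determine the addresses at points where a disk touches $M.$ Section 4 deals with the algebraic points of this kind, and Section 5 with the transcendental ones. In Section 6 we close the orbit and prove Theorem \ref{main}. Section 7 describes the geometry at landmark points.

\section{Power series as paths of a multivalued map}
We write $d_-=\min D$ and $d_+=\max D.$ For a sequence $b=b_0b_1\ldots$ of digits and $0<|z|<1,$ let $\pi_z(b)=\sum_{n\ge 0}b_nz^n.$ We say that $b$ is an {\it address} of $\pi_z(b).$ The set $A_z$ of all these points is the attractor of the maps $zx+d$ with $d\in D.$ The inverse maps form the multivalued map
\[ G_z(x)=\{ (x-d)/z\ |\ d\in D\}\cap A_z\ ,\]
and the addresses of $x$ are the labels of the infinite paths which start in $x.$

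For $f\in\cB$ let $a_n(f)$ be the $n$-th coefficient, and $\sigma^mf=a_m(f)a_{m+1}(f)\ldots$ the tail which starts at $m\ge 1.$ Then $f(\lambda)=0$ means that $\sigma^1f$ is an address of $-1/\lambda$ in $A_\lambda .$ So the orbit of $-1/\lambda$ under $G_\lambda$ consists of the points $\pi_\lambda(\sigma^mf)$ with $f\in\cB(\lambda).$ At a landmark point this orbit is finite. If $p$ is a period of $f,$ then $(1-z^p)f(z)$ is an integer polynomial with constant term 1, and $1/\lambda$ is an algebraic integer.

The set $\cB$ is compact with respect to convergence of coefficients, which agrees with locally uniform convergence in $\DD .$ Two series {\it split at} $m$ if $m$ is the first index where they differ. If $f$ and $h$ agree below $m,$ then
\begin{equation}\label{split}
h(z)-f(z)=z^m\big(\pi_z(\sigma^mh)-\pi_z(\sigma^mf)\big)\ .
\end{equation}

\begin{Proposition}[Motion of a simple zero]\label{move}\hfill\\
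Let $f\in\cB$ have a simple zero at $\lambda ,$ and let $h_k\to f$ in $\cB .$ For large $k,$ the $h_k$ have zeros $\mu_k\to\lambda .$ For any such zeros and any points $z_k\to\lambda ,$
\[ \mu_k-z_k=-(1+o(1))\,\frac{h_k(z_k)}{f'(\lambda)}\ .\]
\end{Proposition}

{\it Proof. } The zeros exist by Hurwitz' theorem. The difference $h_k(\mu_k)-h_k(z_k)$ equals $\mu_k-z_k$ times the mean of $h_k'$ on the segment between the two points. This mean tends to $f'(\lambda).$ \hfill$\Box$\medskip

{\bf Extremal addresses.} Fix $\lambda=|\lambda|e^{i\theta}\in\DD\setminus\RR ,$ and let $c\ne 0$ be a complex number. A sequence $b$ is called {\it $c$-extremal} if it maximizes $\re (c\,\pi_\lambda(b)).$ This means
\[ b_n=d_+\ \mbox{ if }\ \re(c\lambda^n)>0\, ,\qquad\mbox{ and }\qquad b_n=d_-\ \mbox{ if }\ \re(c\lambda^n)<0\, .\]
An index $n$ with $\re(c\lambda^n)=0$ is a {\it tie.} We say that $\lambda$ has {\it rational} or {\it irrational direction} according to whether $\theta/\pi$ is rational or not. For an irrational direction, no power $\lambda^n$ with $n\ne 0$ is real, and there is at most one tie.

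\begin{Proposition}[Extremal addresses are unique]\label{unique}\hfill\\
The sequence $b$ is the only address of $\pi_\lambda(b)$ in each of the following cases.
\begin{enumerate}
\item[(i)] $b$ is $c$-extremal for some $c,$ and $\lambda$ has irrational direction.
\item[(ii)] $b$ is both $c$-extremal and $\tilde c$-extremal, where $c/\tilde c$ is not real.
\end{enumerate}
\end{Proposition}

{\it Proof. } Another address of the same point is also $c$-extremal, so it can differ from $b$ only at ties. In case (i) it differs in at most one place, and a single different digit would change the value. In case (ii) no index is a tie for both $c$ and $\tilde c.$ \hfill$\Box$

\section{Exposed points and their addresses}
\begin{Definition}[Exposed points, normals, corners]\hfill\\
A point $\lambda\in M\setminus\RR$ is exposed, with normal $u,$ if $|u|=1$ and for some $R>0$ the open disk with center $\lambda+Ru$ and radius $R$ does not meet $M.$ It is a corner if it has two normals $u,\tilde u$ such that $u/\tilde u$ is not real.\\
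Given points $\mu_k$ and positive numbers $r_k\to 0,$ we say that $u$ is a normal at $\mu_k$ in scale $r_k$ if $\re(\bar ux)\le 0$ for all limit points $x$ of sequences $(z_k-\mu_k)/r_k$ with $z_k\in M.$
\end{Definition}

Exposed points belong to $\partial M.$ The condition on the disk can be written as
\begin{equation}\label{disk}
\re\big(\bar u(z-\lambda)\big)\le\frac{|z-\lambda|^2}{2R}\qquad\mbox{ for all }z\in M\, .
\end{equation}
So the normal of an exposed point is a normal at the constant sequence $\mu_k=\lambda$ in every scale. Throughout, $\theta$ denotes the argument of the exposed point $\lambda .$

\begin{Proposition}[Exposed points are simple zeros]\label{simple}\hfill\\
If $\lambda$ is exposed, then $f'(\lambda)\ne 0$ for all $f\in\cB(\lambda).$
\end{Proposition}

{\it Proof. } Let $u$ be a normal, and suppose $f(z)=(z-\lambda)^mq(z)$ with $m\ge 2$ and $q(\lambda)\ne 0.$ Choose integers $e_n\ne 0$ such that $h_n=f+e_nz^n$ is in $\cB ,$ and put $r_n=|\lambda|^{n/m}.$ Along a subsequence, $e_ne^{in\theta}$ tends to a number $t\ne 0.$ Since $nr_n\to 0,$ we get
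\[ |\lambda|^{-n}\,h_n(\lambda+r_nx)\ \to\ q(\lambda)x^m+t\ ,\]
locally uniformly in $x.$ By Hurwitz' theorem and \eqref{disk}, all $m$ zeros of the limit fulfil $\re(\bar ux)\le 0.$ Their sum is zero, so they lie on the line $iu\RR .$ Thus $t$ is a real multiple of $(iu)^mq(\lambda).$

Now replace each index $n$ of the subsequence by $n+1,$ and assume that $e_{n+1}$ is constant. The new limit is a nonzero real multiple of $te^{i\theta},$ and it is again a real multiple of $(iu)^mq(\lambda).$ Hence $\lambda$ is real, a contradiction. \hfill$\Box$\medskip

Changing a late coefficient moves the zero a little, but never into the disk. This determines the tails. We allow the point to vary since this will be needed in Section 5.

\begin{Proposition}[Tails at exposed points are extremal]\label{tails}\hfill\\
Let $\lambda$ be exposed. Suppose that $\mu_k\to\lambda ,$ that $h_k\in\cB(\mu_k)$ converges to $f,$ and that
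\[ m_k\to\infty\, ,\qquad (\mu_k/|\mu_k|)^{m_k}\to\omega\, ,\qquad \sigma^{m_k}h_k\to b\, .\]
If $u$ is a normal at $\mu_k$ in scale $|\mu_k|^{m_k},$ then $b$ is $c$-extremal with $c=-\bar u\omega/f'(\lambda).$
\end{Proposition}

{\it Proof. } We have $f\in\cB(\lambda),$ and the zero is simple. Fix $n\ge 0$ and $d\in D.$ For large $k,$ the series $h_k+(d-b_n)z^{m_k+n}$ belong to $\cB ,$ and they converge to $f.$ By Proposition \ref{move} they have zeros $\tilde\mu_k$ with
\[ \frac{\tilde\mu_k-\mu_k}{|\mu_k|^{m_k}}\ \to\ -\frac{(d-b_n)\,\omega\lambda^n}{f'(\lambda)}\ .\]
So $(d-b_n)\re(c\lambda^n)\le 0$ for all $d\in D.$ \hfill$\Box$\medskip

{\bf The sign rule.} Let $\lambda$ be exposed with normal $u,$ let $f\in\cB(\lambda)$ and $\varepsilon>0.$ Put $v_n=-e^{in\theta}/f'(\lambda).$ Then for all sufficiently large $n,$
\begin{equation}\label{sign}
a_n(f)=d_+\ \mbox{ if }\ \re(\bar uv_n)>\varepsilon\, ,\qquad a_n(f)=d_-\ \mbox{ if }\ \re(\bar uv_n)<-\varepsilon\, .
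\end{equation}
Indeed, an infinite sequence of exceptions would contradict Proposition \ref{tails} with $\mu_k=\lambda$ and $h_k=f.$ Next, we show that the orbit cannot branch at late times.

\begin{Proposition}[No late branching]\label{late}\hfill
\begin{enumerate}
\item[(i)] Let $\lambda$ be exposed, with irrational direction. Let $\mu_k\to\lambda ,$ and let $u$ be a normal at $\mu_k$ in every scale. If $h_k\ne\tilde h_k$ are in $\cB(\mu_k)$ and converge to $f$ and $\tilde f,$ respectively, then $f\ne\tilde f.$
\item[(ii)] If $\lambda$ is a corner, or an exposed point with irrational direction, then $\cB(\lambda)$ is finite.
\end{enumerate}
\end{Proposition}

{\it Proof. } (i): If $f=\tilde f,$ then $h_k$ and $\tilde h_k$ split at indices $m_k\to\infty .$ Along a subsequence, their tails at $m_k$ converge to sequences $b,\tilde b$ with $b_0\ne\tilde b_0,$ and $(\mu_k/|\mu_k|)^{m_k}$ converges. From \eqref{split} with $z=\mu_k$ we get $\pi_\lambda(b)=\pi_\lambda(\tilde b).$ But $b$ is extremal by Proposition \ref{tails}. This contradicts Proposition \ref{unique}(i).

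(ii): If the compact set $\cB(\lambda)$ is infinite, it contains sequences $h_k\ne\tilde h_k$ with the same limit. For an irrational direction this is excluded by (i) with $\mu_k=\lambda .$ For a corner we repeat the argument with both normals, and apply Proposition \ref{unique}(ii). \hfill$\Box$

\section{Corners and rational directions}
\begin{Proposition}[Algebraic exposed points]\label{corner}\hfill
\begin{enumerate}
\item[(i)] Every corner is a landmark point.
\item[(ii)] Every exposed point with rational direction is algebraic.
\end{enumerate}
\end{Proposition}

{\it Proof. } Let $\lambda$ be the point, let $f\in\cB(\lambda),$ and define $v_n$ as in \eqref{sign}.

(i): Let $u,\tilde u$ be normals for which $u/\tilde u$ is not real. If the direction is irrational, the $v_n$ are dense in a circle around 0. Then for some $\varepsilon>0$ there are infinitely many $n$ with $\re(\bar uv_n)>\varepsilon$ and $\re(\bar{\tilde u}v_n)<-\varepsilon ,$ in contradiction to \eqref{sign}. So the direction is rational, and $v_n$ is periodic. For each $n,$ at least one of the two real parts is nonzero. By \eqref{sign}, the coefficients of $f$ are eventually periodic, with values $d_-$ and $d_+.$ Propositions \ref{simple} and \ref{late}(ii) give the remaining properties.

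(ii): Let $u$ be a normal. The sequence $\re(\bar uv_n)$ is periodic, and we let $T$ be the set of indices where it vanishes. Since $\lambda$ is not real, this sequence has mean zero and is not identically zero. So it assumes both signs. By \eqref{sign}, the coefficients $a_n(f)$ with $n\notin T$ are eventually periodic, and both $d_-$ and $d_+$ occur among them.

We have $\bar\lambda=\eta\lambda$ with the root of unity $\eta=e^{-2i\theta}.$ There is a number $\kappa$ such that $T=\{n\,|\,\eta^n=\kappa\}.$ It is a power of $\eta ,$ or we can take $\kappa=0$ when $T$ is empty. In the series
\[ F(z)=f(\eta z)-\kappa f(z)=\sum_{n\ge 0}a_n(f)\,(\eta^n-\kappa)\,z^n \]
the terms with $n\in T$ disappear. Its coefficients are algebraic, eventually periodic, and not all zero. So $F$ is a nonzero rational function with algebraic coefficients. Since $f(\bar\lambda)=f(\lambda)=0,$ we have $F(\lambda)=0.$ \hfill$\Box$\medskip

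Where there are no corners, we can avoid algebraic points altogether.

\begin{Proposition}[Transcendental nearest points]\label{generic}\hfill\\
Let $W\subset\DD\setminus\RR$ be an open set which contains no corner. For Lebesgue almost all $p\in W\setminus M,$ each nearest point of $M$ to $p$ which lies in $W$ is exposed, transcendental, and has irrational direction.
\end{Proposition}

{\it Proof. } A nearest point $\lambda\in W$ is exposed, with normal $(p-\lambda)/|p-\lambda|.$ Since $\lambda$ is not a corner, all $p$ with nearest point $\lambda$ lie on one line. There are only countably many algebraic $\lambda ,$ so we have to exclude countably many lines. The direction is irrational by Proposition \ref{corner}(ii). \hfill$\Box$

\section{Exposed points with a single address}
At an exposed point, several series may vanish. If we perturb one of them, its zero may be covered by the zeros of series near the others. We remove this obstacle by taking a point with as few series as possible.

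\begin{Theorem}[Separation of branches]\label{single}\hfill\\
Let $W\subset\DD\setminus\RR$ be an open set which meets $\partial M$ and contains no corner. Then $W$ contains an exposed point $\lambda$ with irrational direction for which $\cB(\lambda)$ has only one element.
\end{Theorem}

{\it Proof. } A point $p\notin M$ which is close to a point of $\partial M\cap W$ has nearest points in $M,$ and they lie in $W.$ These $p$ form a nonempty open set. So $W$ contains transcendental exposed points, by Proposition \ref{generic}. They have irrational direction, and finitely many series by Proposition \ref{late}(ii). Among them we choose $\lambda$ such that $|\cB(\lambda)|$ is minimal. Let $u$ be a normal of $\lambda .$

We look at $M$ along the tangent line $iu\RR .$ Consider indices $n_k\to\infty$ with $e^{in_k\theta}\to\omega ,$ and put $r_k=|\lambda|^{n_k}.$ A number $x\ne 0$ is called a {\it tangent point} of $(n_k)$ if $\re(\bar ux)=0$ and $(z_k-\lambda)/r_k\to x$ for suitable $z_k\in M.$ It remains a tangent point for every subsequence.\medskip

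{\it Step 1. Let $x$ be a tangent point and $g\in\cB(\lambda).$ Along a subsequence, there are $h_k\to g$ in $\cB$ with zeros $\mu_k$ such that $(\mu_k-\lambda)/r_k\to x.$}\smallskip

The points $\lambda+r_k(x+u)$ lie in the disk which touches $M$ at $\lambda ,$ for large $k.$ By Proposition \ref{generic} we can choose
\[ p_k=\lambda+r_k(x+u+o(1))\notin M\]
such that a nearest point $\mu_k\in W$ of $M$ to $p_k$ is exposed and transcendental. We have $|\mu_k-p_k|\le|z_k-p_k|=r_k(1+o(1)).$ So $(\mu_k-\lambda)/r_k$ is bounded, and each limit point $y$ fulfils $|y-x-u|\le 1.$ Moreover, $\re(\bar uy)\le 0$ by \eqref{disk}. These inequalities imply $y=x.$ Thus $(\mu_k-\lambda)/r_k\to x,$ and $\mu_k$ is touched by a disk of radius $r_k(1+o(1))$ with a normal $u_k\to u.$

We claim that $u$ is a normal at $\mu_k$ in every scale $s_k\to 0.$ After passing to a subsequence, there are two cases. If $s_k/r_k\to 0,$ the claim follows from \eqref{disk} for the disk at $\mu_k.$ If $s_k/r_k$ is bounded away from zero, we use the disk at $\lambda .$ A point $z=\mu_k+s_ky\in M$ with bounded $y$ fulfils $|z-\lambda|=O(s_k),$ and $\re(\bar u(\mu_k-\lambda))=o(r_k)=o(s_k).$ So \eqref{disk} gives $\re(\bar uy)\le o(1).$

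By the choice of $\lambda ,$ each $\cB(\mu_k)$ contains at least $|\cB(\lambda)|$ different series. We select that many, and pass to a subsequence on which they converge. The limits are in $\cB(\lambda),$ and they are pairwise different by Proposition \ref{late}(i). So one of them is $g.$\medskip

{\it Step 2. In this situation there are an integer $l$ and digits $a',d$ such that, along a further subsequence, $a_{n_k+l}(g)=a'$ and}
\begin{equation}\label{edge}
x=(d-a')\,w'\qquad\mbox{\it with }\quad w'=-\frac{\omega\lambda^l}{g'(\lambda)}\ .
\end{equation}

For large $k$ we have $h_k\ne g,$ since $\mu_k\ne\lambda$ and the zero of $g$ is isolated. Let $h_k$ and $g$ split at $m_k\to\infty .$ We can assume that $\sigma^{m_k}h_k\to b$ and $\sigma^{m_k}g\to e,$ and that $e^{im_k\theta}$ converges. Then $b_0\ne e_0.$ By Proposition \ref{tails} the sequence $e$ is extremal, so $\pi_\lambda(b)\ne\pi_\lambda(e)$ by Proposition \ref{unique}. Now Proposition \ref{move} and \eqref{split} give
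\[ \mu_k-\lambda=-(1+o(1))\,\frac{\lambda^{m_k}}{g'(\lambda)}\,\big(\pi_\lambda(b)-\pi_\lambda(e)\big)\ .\]
Since $x\ne 0,$ the difference $m_k-n_k$ is bounded, and we can assume that it equals a constant $l.$ Thus $x=w'(\pi_\lambda(b)-\pi_\lambda(e)).$ According to Proposition \ref{tails}, the sequence $e$ is $\bar uw'$-extremal. Because of $\re(\bar ux)=0,$ the same holds for $b.$ Hence $b$ and $e$ differ only at the single tie, which must be the index 0. This proves \eqref{edge} with $a'=e_0$ and $d=b_0.$

Note that \eqref{edge} implies $w'\in iu\RR .$ For given $\omega$ and $g,$ at most one integer $l$ has this property, since the direction is irrational.\medskip

{\it Step 3. Comparison of two series.} Let $f,g\in\cB(\lambda),$ and let $s=\frac12(d_-+d_+).$ Consider any sequence $(n_k)$ as above for which $a_{n_k}(f)=a$ is constant and $w=-\omega/f'(\lambda)$ lies in $iu\RR .$ Such sequences exist because the numbers $e^{in\theta}$ are dense in the unit circle.

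For each digit $d\ne a,$ the series $f+(d-a)z^{n_k}$ is in $\cB .$ By Proposition \ref{move}, the number $(d-a)w$ is a tangent point. We apply Step 2 to all these points, taking subsequences one after the other. By the last remark, $l$ and hence $a'$ and $w'$ are the same each time. Therefore $(D-a)w\subseteq(D-a')w'.$ Both sets have $|D|$ elements, so they coincide. They lie on a line, and comparing their diameters and the midpoints of their convex hulls we get $w'=\epsilon w$ with $\epsilon=\pm 1,$ and $(s-a)w=(s-a')w'.$ In other words,
\begin{equation}\label{deriv}
g'(\lambda)=\epsilon\lambda^lf'(\lambda)\ ,
\end{equation}
and for infinitely many $n$ of the sequence $(n_k)$ we have
\begin{equation}\label{match}
a_{n+l}(g)-s=\epsilon\,(a_n(f)-s)\ .
\end{equation}
Since $|\lambda|\ne 1,$ equation \eqref{deriv} shows that $l$ and $\epsilon$ do not depend on the sequence $(n_k).$

We claim that \eqref{match} holds for all large $n.$ Otherwise there is a sequence $(n_k)$ of exceptions for which $a_{n_k}(f)$ is constant and $e^{in_k\theta}\to\omega .$ Let again $w=-\omega/f'(\lambda).$ The case $\re(\bar uw)=0$ was just excluded. If $\re(\bar uw)\ne 0,$ the sign rule \eqref{sign} applies to both series. For large $k,$ the number $a_{n_k}(f)-s$ is $\pm\frac12(d_+-d_-),$ with the sign of $\re(\bar uw).$ By \eqref{deriv}, the number $a_{n_k+l}(g)-s$ has the same modulus and the sign of $\epsilon\re(\bar uw).$ So \eqref{match} is true, and the claim is proved.\medskip

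{\it Step 4. Conclusion.} By \eqref{match}, the Laurent series $g(z)-\epsilon z^lf(z)$ has eventually constant integer coefficients. Thus it is a rational function with rational coefficients. It vanishes at the transcendental number $\lambda ,$ so it is identically zero. From $f(0)=g(0)=1$ we conclude $l=0$ and $\epsilon=1.$ Hence $f=g.$ \hfill$\Box$

\section{Closing the orbit}
At the point of Theorem \ref{single}, the orbit of $-1/\lambda$ is a single path which approaches the boundary of the convex hull of $A_\lambda .$ We show that paths near this boundary do not branch, even for slightly different parameters. So there is room to close the path.

\begin{Theorem}[Approximation by finite orbits on the boundary]\label{close}\hfill\\
Let $\lambda$ be an exposed point with irrational direction, and $\cB(\lambda)=\{f\}.$ Then every neighborhood of $\lambda$ contains a landmark point $\mu\in\partial M$ for which $\cB(\mu)$ has only one element.
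\end{Theorem}

{\it Proof. } Let $E$ be the set of all sequences which are $c$-extremal at $\lambda$ for some $c$ with $|c|=1.$ This set is compact and invariant under the shift. By Proposition \ref{unique} and compactness, there is a $\delta>0$ with
\[ |\pi_\lambda(e)-\pi_\lambda(b)|\ge 6\delta\qquad\mbox{ whenever }\ e\in E\ \mbox{ and }\ b_0\ne e_0\, .\]
Choose an integer $K\ge 1$ and an open disk $V\subset\DD\setminus\RR$ around $\lambda$ such that $|\pi_z(b)-\pi_\lambda(\tilde b)|<\delta$ whenever $z\in V$ and the first $K$ digits of $b$ and $\tilde b$ agree. A sequence is called {\it admissible} if each of its blocks of $K$ consecutive digits is the beginning of a member of $E.$ An admissible sequence $e$ has two properties.
\begin{enumerate}
\item[(a)] If $z\in V$ and $b_0\ne e_0,$ then $|\pi_z(b)-\pi_z(e)|\ge 4\delta .$
\item[(b)] There is a point $x$ such that $x\notin A_z$ and $|x-\pi_z(e)|<3\delta$ for all $z\in V.$
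\end{enumerate}
To see this, let $e^*$ be a $c$-extremal sequence, $|c|=1,$ with the same first $K$ digits as $e.$ Then (a) follows from the triangle inequality. For (b) take $x=\pi_\lambda(e^*)+2\delta\bar c.$ The number $\re(cx)$ exceeds the maximum of $\re(cy)$ on $A_\lambda$ by $2\delta ,$ while each point of $A_z$ has distance less than $\delta$ from $A_\lambda .$

By Proposition \ref{tails}, all limit points of the tails of $f$ are in $E.$ So $\sigma^Nf$ is admissible for some $N\ge 1.$ Since $\cB$ is compact and $\cB(\lambda)=\{f\},$ we can shrink $V$ so that
\begin{enumerate}
\item[(c)] every $h\in\cB$ with a zero in $V$ agrees with $f$ below $N.$
\end{enumerate}

{\it The periodic address. } Take a large $n\ge N,$ and a sequence $e\in E$ which has the same first $K$ digits as $\sigma^nf.$ We replace the tail $\sigma^nf$ by $e.$ The new series is still admissible from $N$ on. At most one digit of $e$ is different from $d_-$ and $d_+.$ Behind this digit, some block of length $K$ starts at two positions $i<j.$ From position $i$ on, we repeat the digits at the positions $i,\ldots,j-1$ periodically. This creates no new blocks of length $K.$ We obtain a series $g\in\cB$ which agrees with $f$ below $n,$ has an admissible tail $\sigma^Ng,$ and is eventually periodic with digits $d_-,d_+$ in the period.

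If $n$ is large, $g$ has a simple zero $\mu\in V,$ as near to $\lambda$ as we want. Suppose that another series $h\in\cB$ vanishes at $\mu .$ By (c), the two series split at some $m\ge N.$ Then \eqref{split} gives $\pi_\mu(\sigma^mh)=\pi_\mu(\sigma^mg),$ in contradiction to (a). Thus $\cB(\mu)=\{g\},$ and $\mu$ is a landmark point.\smallskip

{\it The point $\mu$ is on the boundary. } For $m\ge N,$ let $x_m$ be the point given by (b) for the admissible sequence $\sigma^mg.$ We consider the polynomials
\[ P_m(z)=\sum_{j<m}a_j(g)z^j+x_mz^m=g(z)+z^m\big(x_m-\pi_z(\sigma^mg)\big)\ .\]
The $x_m$ are bounded, so $P_m\to g$ locally uniformly. For large $m,$ the $P_m$ have zeros $z_m\in V$ with $z_m\to\mu .$ We show that $z=z_m$ is not in $M.$

Suppose $h(z)=0$ for some $h\in\cB .$ If $h$ agrees with $g$ below $m,$ then $h(z)=P_m(z)$ implies $x_m=\pi_z(\sigma^mh)\in A_z,$ which is excluded by (b). Otherwise $h$ and $g$ split at an index $j<m,$ and $j\ge N$ by (c). From $h(z)-g(z)=P_m(z)-g(z)$ and \eqref{split} we get
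\[ |\pi_z(\sigma^jh)-\pi_z(\sigma^jg)|=|z|^{m-j}\,|x_m-\pi_z(\sigma^mg)|<3\delta\ .\]
This contradicts (a). So $\mu$ is a limit of points outside $M.$ \hfill$\Box$\medskip

{\it Proof of Theorem \ref{main}. } Let $W\subset\DD\setminus\RR$ be an open set which meets $\partial M.$ If $W$ contains a corner, this is a landmark point in $\partial M,$ by Proposition \ref{corner}(i). Otherwise Theorems \ref{single} and \ref{close} provide such a point in $W.$ This proves the first assertion.

Landmark points are algebraic. So for the second assertion it remains to consider a real point $t\in\partial M$ which is not a limit of non-real boundary points. Take a small open disk $W$ around $t$ with $\partial M\cap W\subset\RR .$ Each of the two open half-disks is either contained in $M$ or disjoint from $M.$ Since $M$ is symmetric to the real axis, both are of the same kind. They cannot be contained in $M,$ for then $t$ would be an interior point. Thus $M\cap W\subset\RR ,$ and all points of $M\cap W$ are boundary points. Now approximate a series $f\in\cB(t)$ by series in $\cB$ with eventually constant coefficients. By Hurwitz' theorem they have zeros which tend to $t.$ These zeros are algebraic and belong to $\partial M.$ \hfill$\Box$

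\section{Geometry at landmark points}
Two properties justify the comparison with Misiurewicz points of the quadratic family. By Theorem \ref{main}, both hold on a dense subset of $\partial M\setminus\RR .$ The first was proved by Solomyak \cite{So} for $D=\{-1,0,1\}$ and a single series, see also \cite{CKW}. We include the short argument for our setting.

\begin{Proposition}[Asymptotic self-similarity]\label{selfsim}\hfill\\
Let $\lambda$ be a landmark point, and $p$ a common period of the series in $\cB(\lambda).$ There is a set $X$ with $\lambda^pX=X$ such that $\lambda^{-pn}(M-\lambda)$ converges to $X$ in the following sense. Each point of $X$ is the limit of a sequence $\lambda^{-pn}(z_n-\lambda)$ with $z_n\in M,$ and all limit points of such sequences are in $X.$
\end{Proposition}

{\it Proof. } Let $N$ be a multiple of $p$ such that the series in $\cB(\lambda)$ split below $N$ and are periodic from $N$ on. We put
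\[ X=\bigcup_{f\in\cB(\lambda)}\ \bigcup_{j\in\ZZ}\ \frac{\lambda^{pj}}{f'(\lambda)}\,\big(\pi_\lambda(\sigma^Nf)-A_\lambda\big)\ .\]
Replace the tail of $f$ at $p(n+j)$ by a fixed sequence, and let $n\to\infty .$ Proposition \ref{move} and \eqref{split} show that each point of $X$ is a limit.

Conversely, let $\lambda^{-pn}(z_n-\lambda)\to x$ along a subsequence. Since $0\in X,$ we assume $x\ne 0.$ We can choose $h_n\in\cB(z_n)$ which converge to some $f\in\cB(\lambda)$ and split from $f$ at $m_n\to\infty .$ For $m\ge N,$ the tail $\sigma^mf$ is the only address of its point, because no other series in $\cB(\lambda)$ agrees with $f$ below $N.$ There are finitely many such tails. By compactness and \eqref{split}, there is a $\gamma>0$ with $|h_n(\lambda)|\ge\gamma|\lambda|^{m_n}$ for large $n.$ Proposition \ref{move} now implies $m_n\ge p(n+j)$ for a fixed $j\in\ZZ .$ Applying \eqref{split} with $m=p(n+j)$ and passing to the limit, we get $x\in X.$ \hfill$\Box$\medskip

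The second property concerns the attractor $\Lambda_\lambda$ of $\lambda x$ and $\lambda x+1.$ It is called {\it postcritically finite} if the points in the intersection of its two pieces have altogether finitely many 01-addresses, all eventually periodic.

\begin{Proposition}[Postcritically finite attractors]\hfill\\
For $D=\{-1,0,1\},$ the parameters $\lambda\in\partial M$ for which $\Lambda_\lambda$ is connected and postcritically finite are dense in $\partial M\setminus\RR .$
\end{Proposition}

{\it Proof. } Let $\lambda\in\partial M$ be a landmark point. Then $\Lambda_\lambda$ is connected since $\lambda\in M.$ Two 01-sequences $b,\tilde b$ with $b_0=1$ and $\tilde b_0=0$ are addresses of the same point if and only if $\sum(b_n-\tilde b_n)z^n$ belongs to $\cB(\lambda).$ A nonzero coefficient of this series determines both $b_n$ and $\tilde b_n.$ There are finitely many series in $\cB(\lambda),$ each is eventually periodic, and each has only finitely many zero coefficients. \hfill$\Box$\medskip

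{\it Remark.} Bandt and Rao \cite{BR} proved that a connected self-similar set in the plane fulfils the open set condition when its pieces have finite intersections. So for pairs of linear maps, the open set condition holds on a dense subset of $\partial M\setminus\RR .$ The conjecture on holes remains open. In view of Theorem \ref{main}, it would be enough to show that small holes accumulate at the landmark points constructed here.

\end{document}
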